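\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\CR}{\mathcal R}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ot}{\otimes}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\title{Ergodic Actions of Profinite Groups and Degrees of Projective
Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
An action of a compact group $G$ on a von Neumann algebra $M$ is called
{\em ergodic} if $M^G=\C.$ H{\o}egh-Krohn, Landstad and St{\o}rmer [HLS]
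proved that such an $M$ is finite and injective, and every ergodic action is
induced from an ergodic action of a closed subgroup on a factor [W1]. This
factor is therefore either a matrix algebra, in which case the action is an
irreducible projective representation, or the hyperfinite II$_1$ factor
$\CR.$ Two questions arise. Which compact groups act ergodically on $\CR$?
And for which compact groups are all ergodic actions of type I, that is,
induced from projective representations?

For abelian groups both answers can be read off from the classification of
ergodic actions by bicharacters [AH, OPT]. Wassermann [W3] showed that all
ergodic actions of $SU(2)$ are of type I, and actions of full multiplicity
were described in [L, W2] in terms of cocycles on the dual of $G.$ Most of
the attention since has gone to the first question for semisimple Lie groups
(see the introduction of [Wa]). We know of no earlier treatment of either
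question for infinite non-abelian totally disconnected groups.

In this paper we answer the first question for all profinite groups with
finitely generated Sylow subgroups. Such a group acts ergodically on $\CR$
if and only if it has irreducible projective representations of degree
greater than $1$ and prime to any given integer. We then deduce a complete
answer to the second question, for {\em all} compact metrizable groups. The
second answer does not depend on the first question for groups such as
$SU(3),$ and we do not address that case. Nor do we give a criterion for
acting on $\CR$ for general profinite groups with an infinitely generated
Sylow subgroup.

The proof rests on the description of ergodic actions of finite groups as
induced matrix algebras, in the form used by Movshev [Mo] to study twisted
group algebras. We combine it with Tate's theorem on normal $p$-complements
[T] and with Wolf's version of the McKay equality [Wo].

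\section{Preliminaries}
Compact groups are assumed to be metrizable, subgroups to be closed, and
homomorphisms and actions to be continuous. Finite generation is meant
topologically. If $\pi$ is a set of primes, then a $\pi'$-number is a
positive integer divisible by no member of $\pi.$

\subsection{Projective Representations}
Let $G$ be a profinite group. A projective representation of $G$ is a
homomorphism $G\to PU(V),$ where $V$ is a finite-dimensional Hilbert space.
It factors through a finite quotient, and it is irreducible if and only if
$\End(V)^G=\C.$ It has a class $[V]$ in the torsion group
$$H^2(G):=H^2(G,\Q/\Z)=\varinjlim H^2(G/N,\C^*),$$
where $N$ runs over the open normal subgroups. This class is killed by
$\dim V,$ is additive under tensor products, and does not change on passing
to a non-zero subrepresentation.

We use two standard facts about an irreducible projective representation of
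a finite group (see [I, Chapter 11]). Its degree divides the order of the
group, and it remains irreducible on any normal subgroup whose index is prime
to that degree.

\subsection{Ergodic Actions}
Let a compact group $G$ act ergodically on $M.$ We need the following
results.
\begin{enumerate}
\item[(E1)] $M$ is finite and injective, and each irreducible representation
of $G$ occurs in $M$ with multiplicity at most its degree [HLS]. In
particular, $M^N$ is finite-dimensional for every open normal subgroup $N.$
\item[(E2)] $M\cong\Ind_H^G M_0$ for some subgroup $H$ acting ergodically on
a factor $M_0$ [W1]. Conversely, any such induced action is ergodic, and its
underlying algebra is $L^\infty(G/H)\,\bar\ot\,M_0.$
\item[(E3)] If $G=SU(2)$ then $M$ is of type I [W3].
\end{enumerate}
By (E1) and (E2), $G$ has an ergodic action which is not of type I if and
only if some subgroup of $G$ acts ergodically on $\CR.$

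\subsection{The Blocks of an Ergodic Action}
Now let $G$ be profinite. Then the union of the finite-dimensional algebras
$M^N$ is weakly dense in $M.$ The group $G$ permutes the minimal central
projections of $M^N$ transitively. Let $e$ be one of them, let
$H\supseteq N$ be its stabilizer, and write $eM^N=\End(V).$ Then $V$ is an
irreducible projective representation of $H/N,$ and
$$M^N\cong\Ind_H^G\End(V).$$
We call $(H,V)$ a {\em block of level $N.$} The blocks of a given level are
conjugate, so the number $d(N)=\dim V$ depends only on $N.$ It divides
$[G:N].$ Below, ``for small $N$'' means for all open normal subgroups $N$
contained in a suitable one.

\begin{Proposition}\label{blocks}
Let $N\subseteq L$ be open normal subgroups of $G,$ and let $(H,V)$ and
$(H_1,V_1)$ be blocks of levels $N$ and $L$ respectively. Put
$T=H\cap H_1.$
\begin{enumerate}
\item If $M$ is a factor and $L$ is fixed, then $HL=G$ for small $N.$
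\item Suppose that $HL=G.$ Then $TL=H_1$ and $d(N)^2\ge\dim M^L.$ Moreover,
there is a projective representation $U$ of $T/N,$ irreducible on $T\cap L,$
such that
$$d(N)=[G:H_1]\,d(L)\dim U,\qquad [V]|_T=[V_1]|_T+[U].$$
\end{enumerate}
\end{Proposition}
\proof 1. The $L$-invariant central elements of $M^N$ form the algebra
$M^L\cap (M^N)',$ whose dimension is the number of $L$-orbits on $G/H.$ These
finite-dimensional algebras decrease with $N,$ and their intersection is
$M^L\cap M'=\C.$ So they are equal to $\C$ for small $N.$

2. Let $e,e_1$ be the projections defining the two blocks. Since $L$ is
transitive on $G/H,$ the map $x\mapsto ex$ is an $H$-equivariant isomorphism
of $M^L$ onto $\End(V)^{H\cap L}.$ This gives the inequality. The equality
$TL=H_1$ follows from $HL=G$ and $L\subseteq H_1.$

As $L$ acts trivially on $M^L,$ the group $H$ is transitive on the
$[G:H_1]$ minimal central projections of $M^L.$ Hence they all have the same
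rank on $V,$ and $\dim V=[G:H_1]\dim e_1V.$ The subspace $e_1V$ is
$T$-invariant and is a module over $e_1M^L=\End(V_1),$ so
$e_1V=V_1\ot U$ for some space $U.$ The group $T$ preserves $\End(V_1),$ and
therefore also its commutant $\End(U).$ Thus $U$ is a projective
representation of $T/N,$ and both formulas hold. Finally $T\cap L=H\cap L,$
and the invariants of this group in $\End(e_1V)$ are $e_1M^L=\End(V_1).$ So
$\End(U)^{T\cap L}=\C.$ \qed

\section{The Main Result}
The following theorem is proved in Section 4.

\begin{Theorem}\label{main}
Let $G$ be a profinite group whose Sylow subgroups are finitely generated.
The following conditions are equivalent:
\begin{enumerate}
\item $G$ acts ergodically on $\CR.$
\item For every $n\ge1,$ $G$ has an irreducible projective representation
whose degree is greater than $1$ and prime to $n.$
\item $G$ has projective representations $V_1,V_2,\dots$ of degrees greater
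than $1$ such that $V_1\ot\cdots\ot V_k$ is irreducible for all $k.$
\item Either $H^2(G)$ has elements of order $\ell$ for infinitely many primes
$\ell,$ or for every $n\ge1,$ $G$ has an irreducible linear representation
whose degree is greater than $1$ and prime to $n.$
\end{enumerate}
The implications $2\Rightarrow3\Rightarrow1$ hold for every profinite group.
\end{Theorem}

The hypothesis holds, for instance, for all profinite groups of finite rank.
It cannot be dropped: the group $(\Z/p)^{\mathbb N}$ fails condition 2, but
it acts ergodically on $\bigotimes_{k\ge1}M_p(\C)=\CR,$ with one copy of
$(\Z/p)^2$ acting on each tensor factor.

We can now determine the compact groups whose ergodic actions are all of
type I. Let $\T$ denote the circle, and $G^0$ the identity component of $G.$

\begin{Theorem}\label{typeI}
A compact group $G$ has an ergodic action which is not of type I if and only
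if it has a subgroup $H$ with one of the following properties:
\begin{enumerate}
\item[(a)] $H$ maps onto $\T\times C,$ where $C$ is $\T,$ or the $p$-adic
integers $\Z_p,$ or $\prod_{p\in S}\Z/p$ for an infinite set of primes $S.$
\item[(b)] $H$ maps onto $(\Z/p)^{\mathbb N}$ for some prime $p.$
\item[(c)] $H$ is profinite and has an infinite sequence of irreducible
projective representations whose degrees are greater than $1$ and pairwise
coprime.
\end{enumerate}
If $G^0\ne1,$ then all ergodic actions of $G$ are of type I if and only if
$G/G^0$ is finite and $G^0$ is $SU(2),$ $SO(3),$ or the dual of a subgroup of
$\Q.$
\end{Theorem}
\proof We first check that in each case $H$ acts ergodically on $\CR.$ In
case (a) the dual group $\hat C$ is infinite and admits an injective
character $\chi.$ The alternating bicharacter
$((m,x),(n,y))\mapsto\chi(y)^m\chi(x)^{-n}$ of $\Z\times\hat C$ is
non-degenerate. So the corresponding twisted group von Neumann algebra is a
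II$_1$ factor, and the dual action of $\T\times C$ on it is ergodic [OPT].
Case (b) was treated above, and case (c) follows from the implications
$2\Rightarrow3\Rightarrow1$ of Theorem \ref{main}.

Conversely, suppose that no subgroup of $G$ satisfies (a), (b) or (c).
Assume first that $G$ is profinite. A pro-$p$ group which is not finitely
generated has an infinite elementary abelian Frattini quotient. Since (b)
fails, every subgroup $H$ of $G$ has finitely generated Sylow subgroups. If
$H$ acted ergodically on $\CR,$ then repeated use of condition 2 of Theorem
\ref{main} would give (c). So all ergodic actions of $G$ are of type I.

Now assume that $G^0\ne1.$ Since (a) fails, every Lie quotient of $G^0$ has
rank at most $1.$ As $G^0$ is the inverse limit of these quotients, it is
$SU(2),$ $SO(3),$ or the dual of a subgroup of $\Q.$

We claim that $G/G^0$ is finite. Suppose not. If $G^0$ is abelian, then $G$
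acts on its dual with finite orbits, hence by $\pm1.$ In this case let
$\Sigma=G^0,$ and let $G_1$ be its centralizer. Otherwise all automorphisms
of $G^0$ are inner, so $G=G^0C_G(G^0).$ In this case let $\Sigma$ be a circle
in $G^0,$ and let $G_1=\Sigma\,C_G(G^0).$ In both cases $\Sigma$ is central
in $G_1,$ and $G_1/\Sigma$ is infinite and profinite. Dividing $G_1$ by the
kernel of a non-trivial character of $\Sigma,$ we get a central extension $E$
of an infinite profinite group by $\T.$

Let $D$ be the kernel of a finite-dimensional representation of $E$ which is
faithful on $\T.$ Then $\T D=\T\times D,$ and $E/\T D$ is both Lie and
profinite, hence finite. So $D$ is an infinite profinite group. By a theorem
of Zelmanov [Z], it has an infinite abelian subgroup $A.$ The dual of $A$ is
an infinite torsion group, so it contains a Pr\"ufer group or an infinite
direct sum of groups of prime order. Hence the preimage of $\T\times A$ in
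$G_1$ satisfies (a) or (b). This contradiction proves the claim.

It remains to show that if $G/G^0$ is finite and $G^0$ is one of the listed
groups, then every ergodic action of $G$ on an algebra $M$ is of type I. By
(E1), $1$ is a finite sum of minimal projections $e$ of $M^{G^0},$ and $G^0$
acts ergodically on each $eMe.$ If $G^0$ is non-abelian, then $eMe$ is of
type I by (E3). If $G^0$ is abelian, then $eMe$ is generated by unitary
eigenvectors, one (up to a scalar) for each element of a subgroup of $\Q.$
Any two of them are scalar multiples of powers of a third, so $eMe$ is
commutative. Thus $M$ is of type I. \qed

For some familiar classes of groups the conditions are easy to check.

\begin{Corollary}
\begin{enumerate}
\item A pronilpotent group acts ergodically on $\CR$ if and only if one of
its Sylow subgroups is not finitely generated, or infinitely many of them are
not procyclic.
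\item Let $G$ have an open pro-$p$ subgroup. Then all ergodic actions of $G$
are of type I if and only if every subgroup of $G$ is finitely generated. In
particular, this is so for compact $p$-adic Lie groups.
\end{enumerate}
\end{Corollary}
\proof 1. If the Sylow $p$-subgroup is not finitely generated then the group
maps onto $(\Z/p)^{\mathbb N}.$ If it is not procyclic then the group maps
onto $(\Z/p)^2,$ which has an irreducible projective representation of degree
$p.$ This proves sufficiency. If it is procyclic, then $p$ divides neither
the order of an element of $H^2(G)$ nor the degree of an irreducible linear
representation. So necessity follows from condition 4 of Theorem \ref{main}.

2. Cases (a) and (c) of Theorem \ref{typeI} cannot occur, since $G$ is
profinite and its order involves finitely many primes. A subgroup which is
not finitely generated has an open pro-$p$ subgroup which is not finitely
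generated. So case (b) occurs exactly when there is such a subgroup. \qed

\begin{Example}{\rm
Let $S$ be an infinite set of primes, and let $g=(g_p)$ be an element of
finite order $m$ in $\prod_{p\in S}GL_2(\Z/p).$ Let
$G=\prod_{p\in S}(\Z/p)^2\rtimes\langle g\rangle.$ The degrees of the
irreducible linear representations of $G$ divide $m.$ For $p\in S$ prime to
$m,$ the $p$-part of $H^2(G)$ is the group of $g$-invariants in
$H^2((\Z/p)^2)\cong\Z/p,$ and this is non-zero exactly when $\det g_p=1.$
Therefore $G$ acts ergodically on $\CR$ if and only if $\det g_p=1$ for
infinitely many $p,$ although its open abelian subgroup
$\prod_{p\in S}(\Z/p)^2$ always does.}
\end{Example}

\begin{Example}{\rm
Choose distinct primes $q_1,p_1,q_2,p_2,\dots$ such that $q_1\cdots q_i$
divides $p_i-1,$ and form a semidirect product
$G=\prod_i\Z/p_i\rtimes\prod_j\Z/q_j.$ All Sylow subgroups are cyclic, so
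$H^2(H)=0$ for every subgroup $H.$ If $\Z/q_j$ acts non-trivially on
$\Z/p_i$ exactly when $j=i,$ then $G$ has irreducible representations of all
the degrees $q_i,$ and it acts ergodically on $\CR.$

Suppose instead that $\Z/q_j$ acts non-trivially on $\Z/p_i$ exactly when
$j\le i.$ Every subgroup of $G$ is isomorphic to
$\prod_{i\in I}\Z/p_i\rtimes\prod_{j\in J}\Z/q_j$ for some $I,J,$ and each of
its irreducible representations of degree greater than $1$ has degree
divisible by $q_{\min J}.$ So all ergodic actions of $G$ are of type I, even
though infinitely many primes divide the degrees of its irreducible
representations.}
\end{Example}

\section{Proof of Theorem \ref{main}}
We begin with a statement about one prime. The existence of the subgroup
$R_p$ below is a well known consequence of Tate's theorem. We write $\Phi$
for the Frattini subgroup.

\begin{Proposition}\label{oneprime}
Let $G$ be a profinite group with a finitely generated Sylow $p$-subgroup.
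Then $G$ has normal subgroups $R_p\subseteq L_p$ such that $R_p$ has order
prime to $p,$ $L_p$ is open, $L_p/R_p$ is a pro-$p$ group, and the following
hold for every open subgroup $H$ with $HL_p=G$:
\begin{enumerate}
\item $[G:H]$ is prime to $p,$ and the restriction $H^2(G)\to H^2(H)$ is
bijective on $p$-primary parts.
\item A projective representation of $H$ which is irreducible on $H\cap L_p$
has degree prime to $p.$
\end{enumerate}
\end{Proposition}
\proof Let $P$ be a Sylow $p$-subgroup. Since $\Phi(P)$ is open in $P,$ there
is an open normal subgroup $N$ of $G$ with $N\cap P\subseteq\Phi(P).$ Tate's
theorem ([T], see [Hu, IV.4.7]) says that a normal subgroup of a finite group
with this property has a normal $p$-complement. Applying it to the finite
quotients of $G,$ we see that $N$ has a normal $p$-complement $R_p.$ The
group $N/R_p\cong N\cap P$ is a finitely generated pro-$p$ group. Let $L_p$
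be the preimage in $N$ of $\Phi(N/R_p).$ It is open and normal in $G.$

1. If $HL_p=G$ then $(H\cap N)L_p=N.$ By the definition of $L_p$ this gives
$(H\cap N)R_p=N,$ and hence $HR_p=G.$ So $[G:H]$ is prime to $p.$ Since $R_p$
has order prime to $p,$ inflation identifies the $p$-primary parts of both
$H^2(G)$ and $H^2(H)$ with that of $H^2(G/R_p)=H^2(H/(H\cap R_p)).$

2. Let $V$ be such a representation. It is enough to show that the algebra
$B=\End(V)^{H\cap R_p}$ is $\C,$ because then $V$ is irreducible on a group
of order prime to $p.$ The pro-$p$ group $(H\cap N)/(H\cap R_p)\cong N/R_p$
acts on $B$ through a finite quotient $F,$ and $B^{\Phi(F)}=\C$ by
assumption. So $\Phi(F)$ is transitive on the minimal central projections of
$B.$ The stabilizer in $F$ of such a projection thus supplements $\Phi(F),$
and must be $F.$ Hence $B=\End(Y),$ where $Y$ is a projective representation
of $F$ which is irreducible on $\Phi(F).$

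Lift $Y$ to a finite central extension of $F.$ This extension is nilpotent,
so if $\dim Y>1$ then $Y$ is induced from the preimage of a maximal subgroup
of $F.$ That subgroup is normal and contains $\Phi(F),$ so $Y$ is reducible
on $\Phi(F),$ a contradiction. \qed

Next we turn to finite groups. Let $\pi$ be a set of primes. Call a finite
group $Q$ {\em $\pi$-admissible} if it has a solvable normal subgroup whose
quotient is a $\pi$-group. This property passes to subgroups, quotients and
central extensions, and to larger sets $\pi.$ Such a group is
$\pi$-separable, so its Hall $\pi$-subgroups exist and are conjugate, and
every $\pi$-subgroup lies in one of them. Let $\Irr_{\pi'}(Q)$ be the set of
irreducible characters of $Q$ whose degree is a $\pi'$-number, and say that
$Q$ is {\em $\pi$-linear} if all of them have degree $1.$

Wolf's theorem [Wo] states that if $Q$ is $\pi$-separable and $K$ is a Hall
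$\pi$-subgroup, then $|\Irr_{\pi'}(Q)|=|\Irr_{\pi'}(N_Q(K))|.$ By Clifford
theory, $\Irr_{\pi'}(N_Q(K))=\Irr(N_Q(K)/K'),$ where $K'$ is the commutator
subgroup.

Let $Z$ be a cyclic central $\pi'$-subgroup of $Q,$ and $\lambda$ a faithful
character of $Z.$ We will need the equality
\begin{equation}\label{wolf}
|\Irr_{\pi'}(Q\,|\,\lambda)|=|\Irr(N_Q(K)/K'\,|\,\lambda)|,
\end{equation}
where both sides count characters lying over $\lambda.$ To obtain it, apply
Wolf's theorem to $Q/Z_0$ for each subgroup $Z_0$ of $Z,$ noting that the
normalizer of $KZ_0/Z_0$ is $N_Q(K)/Z_0.$ By inclusion and exclusion, the two
groups in (\ref{wolf}) have the same number of relevant characters which are
faithful on $Z.$ Galois conjugation distributes these evenly among the
faithful characters of $Z.$

Part 2 of the next proposition is known (see [NW2]). Part 3 compares two sets
of primes, as is done for linear representations in [NW1].

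\begin{Proposition}\label{finite}
Let $Q$ be a $\pi$-admissible finite group with Hall $\pi$-subgroup $K.$
\begin{enumerate}
\item Every element of $H^2(Q)$ whose order is a $\pi'$-number is the class
of an irreducible projective representation whose degree is a $\pi'$-number.
\item $Q$ is $\pi$-linear if and only if the natural map
$N_Q(K)/K'\to Q/Q'$ is an isomorphism. In this case every subgroup whose
index is a $\pi'$-number is $\pi$-linear.
\item Let $Q$ be $\pi$-linear and let $\ell\notin\pi$ be a prime. Let $U$ be
an irreducible projective representation of $Q$ such that $\dim U$ is a
$\pi'$-number and the order of $[U]$ is prime to $\ell.$ Then $\ell$ does not
divide $\dim U.$
\end{enumerate}
\end{Proposition}
\proof A class of order $m$ in $H^2(Q)$ is represented by a central extension
$\hat Q$ of $Q$ by a cyclic group $Z$ of order $m,$ together with a faithful
character $\lambda$ of $Z.$ The irreducible projective representations with
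this class are those afforded by $\Irr(\hat Q\,|\,\lambda).$

1. Apply (\ref{wolf}) to $\hat Q.$ The right hand side is positive, because
$Z$ meets a Hall $\pi$-subgroup trivially.

2. The subgroup $Q'K$ is normal, so $Q=Q'N_Q(K)$ by the Frattini argument.
Thus the map is surjective. By Wolf's theorem, $Q$ is $\pi$-linear if and
only if $N_Q(K)/K'$ has as many irreducible characters as its quotient
$Q/Q',$ that is, if and only if the map is injective. Injectivity means that
$Q'\cap N_Q(K)=K'.$ This condition is inherited by subgroups containing $K,$
and a subgroup whose index is a $\pi'$-number contains a conjugate of $K.$

3. Put $\rho=\pi\cup\{\ell\},$ and let $(\hat Q,Z,\lambda)$ represent $[U].$
As $|Z|$ divides $\dim U$ and is prime to $\ell,$ it is a $\rho'$-number.
Choose a Hall $\pi$-subgroup $K_0$ and a Hall $\rho$-subgroup $K_1$ of
$\hat Q$ with $K_0\subseteq K_1,$ and let $N_0,N_1$ be their normalizers.
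The group $Q$ is both $\pi$-linear and $\rho$-linear. So by part 2, each of
the groups $E_i=N_i/K_i'$ is a central extension of $A=Q/Q'$ by $Z.$ The
number of irreducible characters of $E_i$ over $\lambda$ is the order of the
radical of the commutator pairing $\beta_i:A\times A\to Z$ of $E_i.$

We show that $\beta_0=\beta_1.$ Let $D=N_0\cap N_1.$ The Frattini argument
gives $N_1=K_1D$ and $K_1=K_1'N_{K_1}(K_0).$ Since
$N_{K_1}(K_0)\subseteq D,$ we get $N_1=K_1'D,$ and so $D$ maps onto $A.$ For
$x,y\in D$ we have $[x,y]=kz$ with $k\in K_0'$ and $z\in Z.$ As
$K_0'\subseteq K_1',$ the element $z$ is the commutator of $x$ and $y$ both
in $E_0$ and in $E_1.$ Hence $\beta_0=\beta_1.$

By (\ref{wolf}), the set $\Irr_{\pi'}(\hat Q\,|\,\lambda)$ has the same
cardinality as its subset $\Irr_{\rho'}(\hat Q\,|\,\lambda).$ So the two sets
are equal, and $\dim U$ is prime to $\ell.$ \qed

We now prove the four implications of Theorem \ref{main}. The first two do
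not use the hypothesis on Sylow subgroups.

\medskip\noindent
$2\Rightarrow3.$ Suppose that $X=V_1\ot\cdots\ot V_k$ is irreducible, and let
$N$ be the kernel of the action of $G$ on $\End(X).$ Choose an irreducible
$V_{k+1}$ of degree greater than $1$ and prime to $[G:N].$ It remains
irreducible on $N,$ so $\End(X\ot V_{k+1})^N=\End(X).$ Hence
$X\ot V_{k+1}$ is irreducible.

\medskip\noindent
$3\Rightarrow1.$ The group $G$ acts on the tracial infinite tensor product
$\bigotimes_k\End(V_k)=\CR.$ The conditional expectations onto the finite
tensor products are equivariant, so they send an invariant element to
scalars. Hence the action is ergodic.

\medskip
From now on the Sylow subgroups of $G$ are finitely generated, and we fix
$R_p,L_p$ as in Proposition \ref{oneprime} for every $p.$ Let $\pi_0$ consist
of $2$ and the prime divisors of $[G:L_2].$ The group $R_2$ is prosolvable by
the Feit--Thompson theorem [FT]. So all finite quotients of $G$ are
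$\pi$-admissible whenever $\pi\supseteq\pi_0.$

\medskip\noindent
$4\Rightarrow2.$ Only the first alternative needs an argument. Let $\pi$
consist of $\pi_0$ and the prime divisors of $n.$ There is a prime
$\ell\notin\pi$ such that $H^2(G)$ has an element of order $\ell.$ This
element is inflated from a class of $\ell$-power order on a finite quotient.
By part 1 of Proposition \ref{finite}, it is the class of an irreducible
projective representation of degree prime to $n.$ The degree is greater than
$1$ because the class is non-zero.

\medskip\noindent
$1\Rightarrow4.$ Let $G$ act ergodically on $M=\CR.$ Say that an open normal
subgroup $L$ is {\em adapted to $p$} if $L\subseteq L_p$ and the blocks
$(H_1,V_1)$ of level $L$ satisfy $H_1L_p=G.$ By part 1 of Proposition
\ref{blocks}, all small $L$ are adapted to $p.$

\medskip\noindent
{\bf Lemma.}
\begin{enumerate}
\item Let $L$ be adapted to $p.$ Let $(H,V)$ be a block of level
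$N\subseteq L$ with $HL=G,$ and let $T,U$ be as in Proposition \ref{blocks}.
Then $[G:T]$ and $\dim U$ are prime to $p.$
\item There are infinitely many primes $\ell$ such that $\ell$ divides
$d(N)$ for small $N.$
\end{enumerate}
{\bf Proof of the Lemma.} We have $TL=H_1$ and $H_1L_p=G,$ so $TL_p=G.$ Also
$U$ is irreducible on $T\cap L,$ hence on $T\cap L_p.$ So part 1 follows from
Proposition \ref{oneprime}.

By part 1 and the formula $d(N)=[G:H_1]\,d(L)\dim U,$ for each $p$ the
$p$-part of $d(N)$ is constant for small $N.$ On the other hand, Proposition
\ref{blocks} shows that for any $L$ and small $N,$ the number $d(N)$ is a
multiple of $d(L)$ and is at least $(\dim M^L)^{1/2}.$ Since $M$ is
infinite-dimensional, $d(N)$ tends to infinity as $N$ shrinks. Therefore
infinitely many primes divide some $d(L),$ and each of them divides $d(N)$
for small $N.$ This proves the lemma.

\medskip
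Suppose that condition 4 fails. Then there is a finite set
$\pi\supseteq\pi_0$ such that $H^2(G)$ has no element of prime order outside
$\pi,$ and all finite quotients of $G$ are $\pi$-linear. Fix $L$ adapted to
every $p\in\pi,$ and a block $(H_1,V_1)$ of level $L.$ By the lemma there is
a prime $\ell\notin\pi$ which does not divide $[G:L]$ and divides $d(N)$ for
small $N.$ Choose $N\subseteq L\cap L_\ell$ so small that $\ell$ divides
$d(N)$ and a block $(H,V)$ of level $N$ satisfies $HL=HL_\ell=G.$ Let $T,U$
be as in Proposition \ref{blocks}.

By the lemma, $[G:T]$ and $\dim U$ are $\pi'$-numbers. Since $[G:H_1]$ and
$d(L)$ divide $[G:L],$ the formula for $d(N)$ shows that $\ell$ divides
$\dim U.$

By part 1 of Proposition \ref{oneprime}, the $\ell$-primary part of $H^2(H)$
is isomorphic to that of $H^2(G),$ which is zero. So $[V]$ has order prime to
$\ell.$ The same is true of $[V_1],$ which is killed by $d(L).$ Hence
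$[U]=[V]|_T-[V_1]|_T$ has order prime to $\ell$ in $H^2(T).$ It follows that
there is an open normal subgroup $N_*\subseteq N$ of $G$ such that the class
of $U$ in $H^2(T/N_*)$ has order prime to $\ell.$

The group $G/N_*$ is $\pi$-linear, so by part 2 of Proposition \ref{finite}
its subgroup $T/N_*$ is $\pi$-linear too. Part 3 of that proposition now says
that $\ell$ does not divide $\dim U.$ This contradiction completes the proof
of the theorem. \qed

\end{document}
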